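\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}\newcommand{\cT}{\mathcal T}
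\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}
\newcommand{\C}{\mathbb C}
\newcommand{\Ad}{\mathrm{Ad}}\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pr}{\mathrm{pr}}\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\dv}{\dot v}\newcommand{\dw}{\dot w}
\newcommand{\gst}{\fg_{\mathrm{st}}^*}

\begin{document}

\title{A chart for the variety of Lagrangian subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be a complex semi-simple Lie algebra. We give a short proof of the main results of Evens and Lu on the variety $\cL$ of Lagrangian subalgebras of $\fg\oplus\fg$. We write down explicit equations for an open subset whose translates cover $\cL$. The orbits, their closures, the irreducible components and their smoothness can all be read off from these equations, without any prior classification of Lagrangian subalgebras and without the theory of wonderful compactifications. We then classify the diagonal orbits with no induction on the group, and we obtain the symplectic leaves and the rank of the standard Poisson structure without computing normalizers in the diagonal.
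\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\fd$ be an even-dimensional complex Lie algebra with a non-degenerate invariant symmetric form $\la\,,\ra$. A subalgebra $\fl$ is \emph{Lagrangian} if $\fl^\perp=\fl$. These subalgebras form a projective variety $\cL(\fd)$, which we give its reduced structure. Drinfeld \cite{Dr} showed that they govern Poisson homogeneous spaces, and Evens and Lu \cite{EL1} showed that a splitting of $\fd$ into two of them makes $\cL(\fd)$ a Poisson variety.

The basic example is $\fd=\fg\oplus\fg$, where $\fg$ is semi-simple with adjoint group $G$ and non-degenerate invariant symmetric form $\ll\,,\gg$, and
\begin{equation}\label{eq_form}
\la (x_1,x_2),(y_1,y_2)\ra=\ \ll x_1,y_1\gg-\ll x_2,y_2\gg .
\end{equation}
Write $\cL=\cL(\fg\oplus\fg)$. Let $B,B^-$ be opposite Borel subgroups of $G$, let $H=B\cap B^-$, and let $\Pi_0$ be the standard Poisson structure on $\cL$. A subscript $\Delta$ denotes the diagonal embedding. Our purpose is to give a simpler proof of the main results of \cite{EL2}, which are the following. The notation is recalled in Section \ref{sec_gg}.

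\smallskip
{\it
1) (Theorem \ref{thm_gg}) The $(G\times G)$-orbit types in $\cL$ correspond to generalized Belavin--Drinfeld triples $(S,T,d)$, and the orbit closures are smooth spherical varieties. Each irreducible component of $\cL$ is a smooth fiber bundle over some $G/P_S\times G/P_T^-$, whose fiber is the product of a De Concini--Procesi compactification and an orthogonal Grassmannian. The components can be listed explicitly.

2) (Theorem \ref{thm_diag}) The $G_\Delta$-orbits in a $(G\times G)$-orbit of type $(S,T,d)$ are classified by an element $v\in W^T$ and a twisted conjugacy class in a Levi subgroup $M_{S(v,d)}$.

3) (Theorems \ref{thm_leaves} and \ref{thm_rank}) A non-empty intersection of a $G_\Delta$-orbit and a $(B\times B^-)$-orbit is a regular Poisson submanifold for $\Pi_0$, on whose symplectic leaves $H_\Delta$ acts transitively. Its rank is given by an explicit formula.
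}
\smallskip

The proof of 1) in \cite{EL2} rests on two substantial results: Karolinsky's classification of Lagrangian subalgebras \cite{Ka}, generalized by Delorme \cite{De}, and the theorem of De Concini and Procesi \cite{DP} on the closure of the orbit of $\fg_\Delta$ in the Grassmannian. We use neither. We show that, for any reductive $\fd$ with Cartan subalgebra $\ft$, the variety $\cL(\fd)$ is covered by copies of the product of an affine space with
\[
\{(E,c):\ c_{\alpha\beta}\,(\alpha+\beta)\in E\ \text{ for all simple roots }\alpha,\beta\}.
\]
Here $E$ is a Lagrangian subspace of $\ft\cong\ft^*$ and $c$ is a skew-symmetric matrix. Statement 1), including the classification and the smoothness of the compactification, follows by inspecting this set. The chart is modeled on the big cell of \cite{DP} and the local structure theorem of \cite{BLV}. Decomposing a Lagrangian subalgebra under a toral subalgebra that it contains is familiar from work on dynamical $r$-matrices, for example \cite{LX}. We have not found the chart itself in the literature.

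The proofs of 2) and its variants in \cite{EL2, Lus, LY1, PWZ} pass repeatedly to Levi subgroups, following B\'edard \cite{Be} and Yakimov \cite{Ya}. We instead attach to each point a monotone operation on subgroups of $G$ and normalize its largest fixed point in one step. This fixed point is essentially the limit of Lusztig's sequence of parabolic subgroups \cite{Lus}, known in the theory of zip data as the canonical parabolic. Using it directly removes the auxiliary double coset problems and the combinatorics of B\'edard's sequences.

Statement 3) is proved in \cite{EL2} by computing normalizers in $\fg_\Delta$, then the rank, and then the action of $H_\Delta$. Lu and Yakimov \cite{LY2} and Lu and Mouquin \cite{LM} later developed general theories of regularity and of torus orbits of leaves. Our Section \ref{sec_poisson} is close to these works and uses the same Drinfeld subalgebra. The simplification is that transitivity follows at once from a remark on nilpotent elements, and that the Drinfeld subalgebra is identified by exhibiting a Lagrangian subspace inside it.

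We assume the standard structure theory of reductive groups, the description of orthogonal Grassmannians, and the fact from \cite{EL1} that $\Pi_0$ is Poisson. We do not revisit the applications in \cite{EL2} to $r$-matrices and symmetric spaces.

One correction is needed. The arXiv version of \cite{EL2} allows any form $\ll\,,\gg$, whereas \cite{Ka, LY2} assume that it is definite on a compact real form. The parametrization by triples $(S,T,d)$ is true exactly under the weaker condition \eqref{eq_star} below. For the remaining forms, Theorems \ref{thm_orbits} and \ref{thm_comp} give the corrected statement.

\section{The variety of Lagrangian subalgebras}

\subsection{Lagrangian subspaces and matchings}

For a vector space $\fa$ of dimension $2z$ with a non-degenerate symmetric form, let $\Lambda(\fa)$ be its variety of Lagrangian subspaces. It is a point if $z=0$. If $z>0$, it has two connected components, each an $SO(\fa)$-orbit of dimension $z(z-1)/2$, and $V,V'$ lie in the same one exactly when $\dim V/(V\cap V')$ is even \cite[pp.~102--103]{ACGH}.

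\begin{nota}
Until Section \ref{sec_gg}, $\fd$ is any even-dimensional complex reductive Lie algebra with a form $\la\,,\ra$ as above, and $D$ is its adjoint group. Fix a triangular decomposition $\fd=\fu^-+\ft+\fu$, with subgroups $U^-,A,U$ and simple roots $\Psi$. Identify $\ft^*$ with $\ft$ by the form. Choose root vectors with $\la e_\alpha,e_{-\alpha}\ra=1$, so that $[e_\alpha,e_{-\alpha}]=\alpha$.

For $J\subset\Psi$, let $P_J$ be the standard parabolic subgroup. Its Lie algebra is $\fp_J=\fm_J+\fu_J$, where the Levi factor $\fm_J$ is the orthogonal sum of its center $\fz_J$ and its derived algebra $\fd_J$. Let $D_J$ be the adjoint group of $\fd_J$. The group $P_J$ acts on $\fm_J=\fp_J/\fu_J$ through a surjection $P_J\to D_J$, whose kernel is connected since $D$ is adjoint.
\end{nota}

The simple ideals of $\fd$ are mutually orthogonal, and on each of them the form is a non-zero multiple of the Killing form. Hence
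\begin{equation}\label{eq_aniso}
\text{no non-zero integral combination of roots of one simple ideal is isotropic.}
\end{equation}

\begin{lem}\label{lem_partner}
Let $E\subset\ft$ be isotropic and let $\alpha$ be a positive root. There is at most one positive root $\beta$ with $\alpha+\beta\in E$, and it belongs to a different simple ideal from $\alpha$.
\end{lem}

\begin{proof}
The second claim follows from \eqref{eq_aniso}. If $\beta$ and $\beta'$ are two such roots, then $0=\la\alpha+\beta,\alpha+\beta'\ra=\la\alpha,\alpha\ra+\la\beta,\beta'\ra$. So $\la\beta,\beta'\ra\neq0$, and $\beta,\beta'$ belong to the same ideal. As $\beta-\beta'\in E$, \eqref{eq_aniso} gives $\beta=\beta'$.
\end{proof}

\begin{dfn}
A \emph{matching} is a set $\sigma$ of pairs $\{\alpha,\beta\}\subset\Psi$ such that the sums $\alpha+\beta$ span an isotropic subspace $V_\sigma$ of $\ft$.
\end{dfn}

By Lemma \ref{lem_partner}, the pairs in $\sigma$ are disjoint. We always write $J$ for their union and $\alpha^*$ for the partner of $\alpha\in J$. Then
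\begin{equation}\label{eq_anti}
\la\alpha^*,\beta^*\ra=-\la\alpha,\beta\ra\qquad(\alpha,\beta\in J).
\end{equation}
Indeed, if $\alpha,\beta$ belong to the same simple ideal, or if $\alpha^*,\beta^*$ do, then the cross terms in $\la\alpha+\alpha^*,\beta+\beta^*\ra=0$ vanish. Otherwise both sides of \eqref{eq_anti} are zero. Conversely, every involution of a subset of $\Psi$ satisfying \eqref{eq_anti} defines a matching.

The involution permutes the components of the Dynkin diagram of $J$ and fixes none. So we may fix a decomposition $J=J_1\sqcup J_2$ with $J_1\perp J_2$ and $J_2=J_1^*$. Given non-zero scalars $c_\alpha$, the isomorphism theorem for semi-simple Lie algebras provides an isomorphism
\begin{equation}\label{eq_gamma}
\gamma:\fd_{J_1}\to\fd_{J_2},\qquad \gamma(e_\alpha)=c_\alpha e_{-\alpha^*},\quad \gamma(\alpha)=\alpha^*\qquad(\alpha\in J_1).
\end{equation}
It changes the sign of the form on a Cartan subalgebra, hence everywhere. Its graph $\fk_\gamma$ is therefore a Lagrangian subalgebra of $\fd_J$, with $\fk_\gamma\cap\ft=V_\sigma$ and $\fk_\gamma\cap\fu^-=0$. When all $c_\alpha=1$, we write $\gamma_\sigma$ and $\fk_\sigma$, and we set
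\[
\fl_{\sigma,V}=V+\fk_\sigma+\fu_J\in\cL(\fd)\qquad\text{for }V\in\Lambda(\fz_J).
\]

\subsection{The chart}

Define
\[
\cL^\circ(\fd)=\{\fl\in\cL(\fd):\fl\cap\fu^-=0\},\qquad
\cY(\fd)=\{\fl\in\cL^\circ(\fd):\fl\cap\ft\in\Lambda(\ft)\}.
\]
The first set is open in $\cL(\fd)$, and the second is closed in the first. We omit $\fd$ from $\cL^\circ(\fd)$ and $\cY(\fd)$ when it is clear.

\begin{thm}\label{thm_chart}
1) The $D$-translates of $\cL^\circ$ cover $\cL(\fd)$.

2) The action map $U^-\times\cY\to\cL^\circ$ is an isomorphism.

3) $\cY$ is isomorphic to the variety of pairs $(E,c)$, where $E\in\Lambda(\ft)$ and $c$ is a skew-symmetric matrix indexed by $\Psi$, such that
\begin{equation}\label{eq_chart}
c_{\alpha\beta}\,(\alpha+\beta)\in E\qquad\text{for all }\alpha,\beta.
\end{equation}
The subalgebra corresponding to $(E,c)$ is generated by $E$ and the vectors $e_\alpha+\sum_\beta c_{\alpha\beta}e_{-\beta}$ for $\alpha\in\Psi$.
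\end{thm}

\begin{proof}
1) The complement of the translates is projective and $D$-stable. If it is non-empty, it contains a point $\fl$ fixed by the Borel subgroup $AU$. Then $\fl\cap\fu^-$ is a non-zero sum of root spaces, so $\fl$ contains some $e_{-\alpha}$ with $\alpha>0$. It then contains $[e_\alpha,e_{-\alpha}]=\alpha$, contrary to \eqref{eq_aniso}.

2) Let $\fl\in\cL^\circ$ and $\fc=\fl\cap(\ft+\fu^-)$. Since $\fl+\ft+\fu^-=(\fl\cap\fu^-)^\perp=\fd$, we have $\dim\fc=\frac12\dim\ft$. So $\fc$ projects isomorphically onto some $E\in\Lambda(\ft)$. Also $\fc$ is abelian, because $[\fc,\fc]\subset\fl\cap\fu^-$. No root vanishes on $E$, for such a root would lie in $E^\perp=E$ and be isotropic. Hence $\fc$ contains an element $x$ whose projection $h\in E$ is regular.

Recall that $(u,h)\mapsto\Ad_uh$ is an isomorphism $U^-\times\ft_{\rm reg}\to\ft_{\rm reg}+\fu^-$. Write $x=\Ad_uh$. Then $\Ad_u^{-1}\fc$ centralizes $h$, so it lies in $\ft$, and $\Ad_u^{-1}\fl\in\cY$. Conversely, if $u'\in U^-$ and $\Ad_{u'}^{-1}\fl\in\cY$, then $\Ad_{u'}^{-1}\fc\subset\ft$, so $\Ad_{u'}^{-1}x=h$ and $u'=u$. Finally, the spaces $\fc$ form a vector bundle over $\cL^\circ$, and we can take $x$ to be a local section. Thus $\fl\mapsto u$ is a morphism.

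3) Let $\fl\in\cY$ and $E=\fl\cap\ft$. As $E$ contains a regular element, $\fl$ is the sum of $E$ and $\fl\cap(\fu+\fu^-)$. The latter has dimension $\dim\fu$ and meets $\fu^-$ trivially, so it is the graph of a linear map $f:\fu\to\fu^-$. Write $f(e_\alpha)=\sum_\beta c_{\alpha\beta}e_{-\beta}$, where for now $\alpha,\beta$ range over all positive roots. Isotropy of $\fl$ says that $c$ is skew-symmetric. Stability under $\ad\,E$ says that $c_{\alpha\beta}(\alpha+\beta)$ vanishes on $E$, which is \eqref{eq_chart}.

Suppose that $\alpha$, $\beta$ and $\alpha+\beta$ are positive roots. They belong to one simple ideal, which commutes with $f(e_\alpha)$ and $f(e_\beta)$ by Lemma \ref{lem_partner}. The bracket of $e_\alpha+f(e_\alpha)$ with $e_\beta+f(e_\beta)$ thus has no cross terms, and
\[
f([e_\alpha,e_\beta])=[f(e_\alpha),f(e_\beta)].
\]
In particular $f(e_\beta)\in[\fu^-,\fu^-]$ when $\beta$ is not simple. So $c_{\alpha\beta}=-c_{\beta\alpha}=0$ if $\alpha$ is simple and $\beta$ is not. By induction on height, $f$ is a polynomial function of the matrix $(c_{\alpha\beta})_{\alpha,\beta\in\Psi}$, and $\fl$ is generated as stated. Hence $\fl\mapsto(E,c)$ is a morphism with a regular inverse on its image.

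It remains to see that every solution $(E,c)$ of \eqref{eq_chart} occurs. The set $\sigma=\supp c$ of pairs with $c_{\alpha\beta}\ne0$ is a matching, since $V_\sigma\subset E$. As $V_\sigma$ is Lagrangian in $\ft\cap\fd_J$, we have $E=V_\sigma+V$ with $V\in\Lambda(\fz_J)$. Take $c_\alpha=c_{\alpha\alpha^*}$ in \eqref{eq_gamma}. Then $V+\fk_\gamma+\fu_J$ lies in $\cY$ and has coordinates $(E,c)$.
\end{proof}

For a matching $\sigma$ and a closed subvariety $\cV\subset\Lambda(\fz_J)$, put
\[
\cY(\sigma,\cV)=\{(V_\sigma+V,\,c): V\in\cV,\ \supp c\subset\sigma\}\ \cong\ \cV\times\C^{|\sigma|}.
\]
The torus $A$ fixes $E$ and scales $c_{\alpha\beta}$ by the character $-(\alpha+\beta)$. These characters are linearly independent for $\{\alpha,\beta\}\in\sigma$. Therefore
\begin{equation}\label{eq_torus}
A\cdot\fl_{\sigma,V}=\{(V_\sigma+V,\,c):\supp c=\sigma\}.
\end{equation}

\subsection{$D$-orbits and their closures}

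The $D_J$-orbit of $\fk_\sigma$ consists of the graphs of the maps $\gamma_\sigma\Ad_g$ for $g\in D_{J_1}$, so it is a copy of $D_{J_1}$. Let $Z_\sigma$ be its closure in $\cL(\fd_J)$. This is the variety called the De Concini--Procesi compactification of $D_{J_1}$ in \cite{EL2}. We use only its definition.

\begin{prop}\label{prop_bundle}
For a matching $\sigma$ and a closed subvariety $\cV\subset\Lambda(\fz_J)$, the map
\[
D\times_{P_J}(Z_\sigma\times\cV)\longrightarrow\cL(\fd),\qquad [g,(\fk,V)]\longmapsto\Ad_g(V+\fk+\fu_J),
\]
is a closed embedding. Its image $\cX(\sigma,\cV)$ meets $\cL^\circ$ in $U^-\times\cY(\sigma,\cV)$. In particular, $\cX(\sigma,\cV)$ is smooth if $\cV$ is.
\end{prop}

\begin{proof}
First apply Theorem \ref{thm_chart} to $\fd_J$. By \eqref{eq_torus}, $Z_\sigma$ contains the closed subset
\[
(U^-\cap P_J)\times\{(V_\sigma,c):\supp c\subset\sigma\}
\]
of $\cL^\circ(\fd_J)$. Its dimension is $2\dim(\fu\cap\fd_{J_1})+|J_1|=\dim Z_\sigma$. Since $Z_\sigma$ is irreducible, this subset is all of $Z_\sigma\cap\cL^\circ(\fd_J)$.

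Now suppose that $\Ad_g(V+\fk+\fu_J)\in\cL^\circ$, and write $g\in U^-\dw P_J$ by the Bruhat decomposition. Then $\Ad_{\dw}\fu_J\cap\fu^-=0$, which forces $\dw\in P_J$. The preimage of $\cL^\circ$ is therefore
\[
U_J^-\times\bigl(Z_\sigma\cap\cL^\circ(\fd_J)\bigr)\times\cV\ \cong\ U^-\times\C^{|\sigma|}\times\cV,
\]
where $U_J^-$ is the unipotent radical of the parabolic subgroup opposite to $P_J$. On this preimage the map is the inclusion of $U^-\times\cY(\sigma,\cV)$ in $U^-\times\cY$. The map is equivariant and the translates of $\cL^\circ$ cover $\cL(\fd)$, so it is a closed embedding.
\end{proof}

\begin{thm}\label{thm_orbits}
1) Each $D$-orbit in $\cL(\fd)$ contains exactly one $\fl_{\sigma,V}$.

2) The stabilizer of $\fl_{\sigma,V}$ is the preimage in $P_J$ of the graph of the isomorphism $D_{J_1}\to D_{J_2}$ induced by $\gamma_\sigma$. It is connected.

3) The closure of $D\cdot\fl_{\sigma,V}$ is the smooth spherical variety $\cX(\sigma,\{V\})\cong D\times_{P_J}Z_\sigma$. It consists of the orbits of the $\fl_{\sigma',V'}$ with $\sigma'\subset\sigma$ and $V_{\sigma'}+V'=V_\sigma+V$.
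\end{thm}

\begin{proof}
Every orbit meets $\cY$ by Theorem \ref{thm_chart}, so it contains some $\fl_{\sigma,V}$ by \eqref{eq_torus}. The orbit of $\fl_{\sigma,V}$ is dense in $\cX(\sigma,\{V\})$ by the definition of $Z_\sigma$. Its closure thus meets $\cY$ in $\cY(\sigma,\{V\})$, and this set determines $\sigma$ and $V$. This proves 1).

By \eqref{eq_torus}, the Borel subgroup $AU^-$ has an open orbit in the closure, and the $A$-orbits in $\cY(\sigma,\{V\})$ are those of the listed $\fl_{\sigma',V'}$. This proves 3).

By Proposition \ref{prop_bundle}, the stabilizer of $\fl_{\sigma,V}$ is the stabilizer of $\fk_\sigma$ in $P_J$. An element $(g_1,g_2)\in D_{J_1}\times D_{J_2}$ fixes $\fk_\sigma$ exactly when $\Ad_{g_2}\gamma_\sigma=\gamma_\sigma\Ad_{g_1}$. The kernel of $P_J\to D_J$ is connected, so 2) follows.
\end{proof}

\subsection{Irreducible components}

\begin{thm}\label{thm_comp}
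Let $\sigma$ range over the matchings and $\cV$ over the connected components of $\Lambda(\fz_J)$. The irreducible components of $\cL(\fd)$ are the smooth varieties $\cX(\sigma,\cV)$, except for those in which $\dim\fz_J=2$, $\cV=\{V\}$, and $V_\sigma+V=V_{\sigma'}$ for some matching $\sigma'\supset\sigma$.
\end{thm}

\begin{proof}
These finitely many varieties are closed and irreducible, and they cover $\cL(\fd)$. Every orbit meets $\cY$, so the inclusions among them are the inclusions among the sets $\cY(\sigma,\cV)$.

Suppose that $\cY(\sigma,\cV)\subsetneq\cY(\sigma',\cV')$. Then $\sigma\subsetneq\sigma'$, and $V_{\sigma'}\subset V_\sigma+V$ for all $V\in\cV$. So every $V\in\cV$ contains the non-zero space $V_{\sigma'}\cap\fz_J$. The intersection of all $V\in\cV$ is then a non-zero isotropic subspace stable under $SO(\fz_J)$, which forces $\dim\fz_J=2$. Thus $\cV=\{V\}$ for a line $V$, and $V_\sigma+V=V_{\sigma'}$. Conversely, in this situation $\cY(\sigma,\{V\})\subsetneq\cY(\sigma',\{0\})$.
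\end{proof}

\subsection{The case of $\fg\oplus\fg$}\label{sec_gg}

\begin{nota}
From now on $\fd=\fg\oplus\fg$ with the form \eqref{eq_form}, and $D=G\times G$. Write $\fb=\fh+\fn$ and $\fb^-=\fh+\fn^-$ for the Lie algebras of $B$ and $B^-$, and take $\ft=\fh\oplus\fh$ and $\fu=\fn\oplus\fn^-$. Let $\Gamma$ be the set of simple roots of $\fg$, with root vectors $E_\alpha$ and $\ll\,,\gg$-dual vectors $H_\alpha\in\fh$. Let $W$ be the Weyl group, and fix a representative $\dw\in G$ of each $w\in W$.

For $S\subset\Gamma$, let $[S]$ be the set of roots in the span of $S$. Let $P_S=M_SN_S$ be the standard parabolic subgroup of $G$ and $P_S^-=M_SN_S^-$ its opposite. Let $\fz_S$ and $\fg_S$ be the center and the derived algebra of the Lie algebra of $M_S$, and put $\fh_S=\fh\cap\fg_S$. We write $\chi_S$ for the projections of $P_S$ and $P_S^-$ onto the adjoint group $G_S$ of $\fg_S$, and also for their differentials.

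A \emph{generalized Belavin--Drinfeld triple} $(S,T,d)$ is a bijection $d:S\to T$ between subsets of $\Gamma$ that preserves $\ll\,,\gg$. It defines $\gamma_d:\fg_S\to\fg_T$ by $E_\alpha\mapsto E_{d\alpha}$ and $H_\alpha\mapsto H_{d\alpha}$, and hence an isomorphism $\gamma_d:G_S\to G_T$. For $V\in\Lambda(\fz_S\oplus\fz_T)$, put
\begin{align*}
\fl_{S,T,d,V}&=V+\{(x,\gamma_dx):x\in\fg_S\}+(\fn_S\oplus\fn_T^-),\\
R_{S,T,d}&=\{(p,q)\in P_S\times P_T^-:\gamma_d\chi_S(p)=\chi_T(q)\}.
\end{align*}
\end{nota}

The simple roots of $\fd$, viewed in $\ft$, are the $(H_\alpha,0)$ and $(0,H_\alpha)$ for $\alpha\in\Gamma$. We take $(E_\alpha,0)$ and $(0,E_\alpha)$ among the root vectors of $\fd$. By \eqref{eq_anti}, the matchings in which every pair meets both summands are exactly those of the form
\[
\sigma=\bigl\{\{(H_\alpha,0),(0,H_{d\alpha})\}:\alpha\in S\bigr\}
\]
for a triple $(S,T,d)$. Choosing $J_1$ in the first summand gives $\fl_{\sigma,V}=\fl_{S,T,d,V}$. We then write $V_S$ for $V_\sigma$ and $Z_d(G_S)$ for $Z_\sigma$. There are no other matchings if and only if
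\begin{equation}\label{eq_star}
\ll H_\alpha,H_\alpha\gg+\ll H_\beta,H_\beta\gg\ \neq0\qquad\text{for all }\alpha,\beta\in\Gamma.
\end{equation}
This holds if $\fg$ is simple, or if the form is definite on a compact real form. If it fails, Theorem \ref{thm_orbits} shows that some orbit contains no $\fl_{S,T,d,V}$. We assume \eqref{eq_star} from now on.

For $\epsilon\in\{0,1\}$, let $\cL^\epsilon$ be the set of $\fl\in\cL$ with $\dim\fl/(\fl\cap\fg_\Delta)\equiv\epsilon\bmod2$. It is open and closed in $\cL$. Given $(S,T,d)$, let $\Lambda^\epsilon$ be the set of $V$ with $\fl_{S,T,d,V}\in\cL^\epsilon$, and let $\cL^\epsilon(S,T,d)$ be the union of the orbits of these subalgebras. Since $\fl_{\sigma,V}/(\fl_{\sigma,V}\cap\fl_{\sigma,V'})\cong V/(V\cap V')$, the non-empty $\Lambda^\epsilon$ are the connected components of $\Lambda(\fz_S\oplus\fz_T)$. Only when $S=\Gamma$ is one of them empty, and we disregard that value of $\epsilon$.

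\begin{thm}\label{thm_gg}
Let $n=\dim\fg$, and for a triple $(S,T,d)$ let $z=\dim\fz_S$.

1) Each $(G\times G)$-orbit in $\cL$ contains exactly one $\fl_{S,T,d,V}$, whose stabilizer is $R_{S,T,d}$. The orbit closure is the smooth spherical variety $(G\times G)\times_{P_S\times P_T^-}Z_d(G_S)$, of dimension $n-z$. It consists of the orbits of the $\fl_{S_1,d(S_1),d|_{S_1},V_1}$, where $S_1\subset S$ and $V_1=V+\{(x,\gamma_dx):x\in\fh_S\cap\fz_{S_1}\}$.

2) The closure of $\cL^\epsilon(S,T,d)$ is smooth of dimension $n+z(z-3)/2$, and it is equivariantly isomorphic to $(G\times G)\times_{P_S\times P_T^-}(Z_d(G_S)\times\Lambda^\epsilon)$.

3) These closures are the irreducible components of $\cL$, except for those in which $z=1$, $d$ extends to an isometry $d_1$ of $\Gamma$, and $\epsilon\equiv\dim\fh-\dim\fh^{\gamma_{d_1}}\bmod2$.

4) The connected components of $\cL$ are $\cL^0$ and $\cL^1$.
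\end{thm}

\begin{proof}
Part 1) is Theorem \ref{thm_orbits}, with $\dim U^-+|S|=n-z$. Part 2) is Proposition \ref{prop_bundle}, since the closure is $\cX(\sigma,\Lambda^\epsilon)$.

The point $(E,0)$ of $\cY$ is the subalgebra $E+\fu$, which meets $\fg_\Delta$ in $E\cap\fh_\Delta$. So it lies in $\cL^\epsilon$ for $\epsilon\equiv\dim\fh-\dim(E\cap\fh_\Delta)$. These points form one connected set for each $\epsilon$, and every $\cX(\sigma,\Lambda^\epsilon)$ contains one of them. This gives 4).

If $z=1$ and $d$ extends to $d_1$, then the graph $E$ of $\gamma_{d_1}|_\fh$ equals $V_S+V$ for one of the two points $V$ of $\Lambda(\fz_S\oplus\fz_T)$. By the preceding paragraph, it is the point with $\epsilon\equiv\dim\fh-\dim\fh^{\gamma_{d_1}}$. So 3) is Theorem \ref{thm_comp}.
\end{proof}

\begin{exam}
For $\fd=\fg\oplus\fh$, with the Killing form on $\fg$ and its negative on $\fh$, the only matching is the empty one. Proposition \ref{prop_bundle} then gives $\cL(\fd)\cong G/B\times\Lambda(\fh\oplus\fh)$, which is the last theorem of \cite{EL2}.
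\end{exam}

\section{Classification of $G_\Delta$-orbits in $\cL$}

Fix $(S,T,d)$ and put $R=R_{S,T,d}$. By Theorem \ref{thm_gg}, it suffices to describe the $G_\Delta$-orbits in $(G\times G)/R$. We write $[g_1,g_2]$ for the coset of $(g_1,g_2)$.

Let $W^T$ be the set of $v\in W$ that make every root in $T$ positive. For $v\in W^T$, let $S(v,d)$ be the largest subset of $S$ that $vd$ maps into itself. Extend $vd$ linearly to $[S]$, where it preserves positivity, and put
\[
\tau_v(K)=\{\alpha\in S: vd\alpha\in[K]\}\qquad(K\subset\Gamma).
\]

\subsection{A parabolic subgroup attached to each point}

\begin{lem}\label{lem_tau}
If $K\subset\tau_v(K)$, then $K\subset S(v,d)$. The sets $K_i=\tau_v^i(\Gamma)$ decrease to $S(v,d)$.
\end{lem}

\begin{proof}
If $K\subset\tau_v(K)$, then the linear map $vd$ sends the positive roots in $[K]$ injectively to themselves. It therefore permutes them, and so it permutes the indecomposable ones, which form $K$. Since $\tau_v$ preserves inclusions, the $K_i$ decrease to a set fixed by $\tau_v$, which lies in $S(v,d)$ by what we just proved. Each $K_i$ contains $S(v,d)$, because $S(v,d)\subset\tau_v(S(v,d))$.
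\end{proof}

For $x\in(G\times G)/R$ with stabilizer $R_x\subset G\times G$, and for a subgroup $Q\subset G$, define
\[
F_x(Q)=\{a\in G:(a,b)\in R_x\text{ for some }b\in Q\}.
\]
The operation $F_x$ preserves inclusions, so the subgroups $F_x^i(G)$ decrease. Let $Q_x$ be their intersection. Clearly $Q_{(g,g)x}=gQ_xg^{-1}$.

For $x=[p,\dv]$ with $p\in P_S$ and $v\in W^T$, we have
\begin{equation}\label{eq_F}
F_x(P_K)=p\,P_{\tau_v(K)}\,p^{-1}\qquad(K\subset\Gamma).
\end{equation}
Indeed, $P_T^-\cap\dv^{-1}P_K\dv$ is generated by $H$ and the root subgroups that it contains. These include the subgroups for all positive roots in $[T]$, and, for $\beta\in T$, they include the subgroup for $-\beta$ exactly when $v\beta\in[K]$. So the image of this group under $\chi_T$ is the standard parabolic subgroup of $G_T$ of type $d\tau_v(K)$. Its preimage under $\gamma_d\chi_S$ is $P_{\tau_v(K)}$.

\begin{lem}\label{lem_Q}
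Every $G_\Delta$-orbit contains a point $x=[p,\dv]$ with $v\in W^T$ and $p\in P_{S(v,d)}$. For any such point, $Q_x=P_{S(v,d)}$.
\end{lem}

\begin{proof}
Let $x=[g_1,g_2]$, and let $Q$ be a parabolic subgroup containing a Borel subgroup of $F_x(G)=g_1P_Sg_1^{-1}$. Conjugate $x$ and $Q$ so that this Borel subgroup becomes $B$. Then $Q=P_K$ for some $K$, and $g_1\in P_S$. By the Bruhat decomposition, $g_2\in B\dv P_T^-$ for some $v\in W^T$. Since $R$ projects onto $P_T^-$, a further conjugation by an element of $B$ gives
\begin{equation}\label{eq_normal}
Q=P_K,\qquad x=[p,\dv],\qquad p\in P_S.
\end{equation}
By \eqref{eq_F}, $F_x(Q)$ is a parabolic subgroup, and it lies in $F_x(G)$. Hence all the $F_x^i(G)$ are parabolic. Their sequence therefore stabilizes, and $F_x(Q_x)=Q_x$.

Now take $Q=Q_x$ in \eqref{eq_normal}. Then $P_K=pP_{\tau_v(K)}p^{-1}$, so $\tau_v(K)=K$ and $p\in P_K$. By Lemma \ref{lem_tau}, $p\in P_{S(v,d)}$. For any such $p$, \eqref{eq_F} gives $F_x^i(G)=P_{K_i}$ for all $i$, which proves the last claim.
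\end{proof}

\subsection{The double coset theorem}

For $v\in W^T$ and $I=S(v,d)$, let
\[
R_{\dv}=\{(m_1,m_2)\in M_I\times M_I:(m_1,\dv^{-1}m_2\dv)\in R\}.
\]
This group acts on $M_I$ from the right by $m\mapsto m_2^{-1}mm_1$.

\begin{thm}\label{thm_diag}
Every $G_\Delta$-orbit in $(G\times G)/R$ contains a point $[m,\dv]$ with $v\in W^T$ and $m\in M_{S(v,d)}$. Two such points $[m,\dv]$ and $[m',\dv']$ lie in the same orbit if and only if $v=v'$ and $m,m'$ lie in the same $R_{\dv}$-orbit.
\end{thm}

\begin{proof}
By Lemma \ref{lem_Q}, we may start from $[mu,\dv]$, where $m\in M_I$, $u\in N_I$ and $I=S(v,d)$. The groups $N_{K_i}$ increase from $\{e\}$ to $N_I$, and $M_I$ normalizes each of them.

We claim that for each $u\in N_{K_{i+1}}$ there is a $u'\in N_{K_i}$ with $(u,\dv^{-1}u'\dv)\in R$. It suffices to treat $u$ in the subgroup of a positive root $\alpha\notin[K_{i+1}]$. If $\alpha\notin[S]$, take $u'=e$. Otherwise $vd\alpha$ is a positive root outside $[K_i]$, and we find $u'$ in its root subgroup. This proves the claim.

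Now $[mu,\dv]=[m,u'^{-1}\dv]$, which is $G_\Delta$-conjugate to $[m(m^{-1}u'm),\dv]$. We have thus replaced $u\in N_{K_{i+1}}$ by an element of $N_{K_i}$. Repeating this, we reach $[m,\dv]$.

Next suppose that $(gm,g\dv)=(m'p,\dv'q)$ with $g\in G$ and $(p,q)\in R$. By Lemma \ref{lem_Q}, $gP_Ig^{-1}=P_{S(v',d)}$, so $S(v',d)=I$ and $g\in P_I$. Since $\dv^{-1}M_I\dv=M_{dI}\subset P_T^-$, we get $\dv'\in P_I\dv P_T^-=B\dv P_T^-$. Hence $v'=v$.

Let $g_0$ and $p_0$ be the $M_I$-components of $g$ and of $p=m'^{-1}gm\in P_I$. Then $g_0m=m'p_0$. The element $\gamma_d\chi_S(p)=\chi_T(\dv^{-1}g\dv)$ lies in the standard parabolic subgroup of $G_T$ of type $dI$. Both $\gamma_d\chi_S(N_I)$ and $\chi_T(P_T^-\cap\dv^{-1}N_I\dv)$ lie in its unipotent radical, as one sees on root subgroups. Taking Levi components gives $\gamma_d\chi_S(p_0)=\chi_T(\dv^{-1}g_0\dv)$, that is, $(p_0,g_0)\in R_{\dv}$. So $m$ and $m'$ lie in the same $R_{\dv}$-orbit. The converse is immediate.
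\end{proof}

\begin{rem}
In \cite{EL2} the theorem is stated for reductive $G$, with $G_S$ and $G_T$ replaced by quotients of $M_S$ and $M_T$ by central subgroups, so that the induction can run. The proof above applies unchanged to that setting. It uses only that $\gamma_d$ matches the root subgroups according to $d$, and hence also matches their common normalizers, the images of $H$.
\end{rem}

\section{The Poisson structure $\Pi_0$ on $\cL$}\label{sec_poisson}

\subsection{The standard Lagrangian splitting}

Let $\fh_{-\Delta}=\{(y,-y):y\in\fh\}$ and $\gst=\fh_{-\Delta}+\fu$, so that $\fd=\fg_\Delta+\gst$ is a direct sum of Lagrangian subalgebras. Take dual bases $x_j$ of $\fg_\Delta$ and $\xi_j$ of $\gst$, and let $\kappa$ denote the infinitesimal action of $\fd$ on $\cL$. By \cite{EL1}, the bivector field
\[
\Pi_0=\tfrac12\sum_j\kappa(\xi_j)\wedge\kappa(x_j)
\]
is Poisson. It is tangent to the $D$-orbits. It is also $H_\Delta$-invariant, because $H_\Delta$ preserves the splitting.

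Let $\fl\in\cL$ have stabilizer $R_\fl$ in $D$, with Lie algebra $\fr$. By Theorem \ref{thm_orbits}, up to conjugacy $\fr=\fz_J+\fk_\sigma+\fu_J$, and so $\fr^\perp=\fk_\sigma+\fu_J$. The projection $\fp_J\to\fz_J$ kills nilpotent elements. Hence
\begin{equation}\label{eq_nilp}
\fr^\perp\subset\fr,\quad\text{and every nilpotent element of $\fr$ lies in $\fr^\perp$.}
\end{equation}

Identify the tangent space of $D\cdot\fl$ at $\fl$ with $\fd/\fr$, and the cotangent space with $\fr^\perp$. Write a covector as $a+b$, with $a\in\fg_\Delta$ and $b\in\gst$. Up to sign, its contraction with $\Pi_0$ is
\begin{equation}\label{eq_sharp}
\tfrac12(a-b)\equiv a\equiv-b\pmod\fr.
\end{equation}
So each Hamiltonian vector field on $D\cdot\fl$ is a combination, with holomorphic coefficients, of the fields in $\kappa(\fg_\Delta)$, and also of those in $\kappa(\gst)$. All $G_\Delta$-orbits and all $(B\times B^-)$-orbits are therefore unions of symplectic leaves.

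\subsection{The action of $H_\Delta$ on the symplectic leaves}

\begin{thm}\label{thm_leaves}
Let $\cO$ be a $G_\Delta$-orbit and $\cO'$ a $(B\times B^-)$-orbit with $\cO\cap\cO'\ne\emptyset$. Then $\cO\cap\cO'$ is smooth and connected, and $H_\Delta$ acts transitively on the set of its symplectic leaves. In particular, $\Pi_0$ has constant rank on it.
\end{thm}

\begin{proof}
Let $\fl\in\cO\cap\cO'$. The two orbits are transversal in $D\cdot\fl$, since $\fg_\Delta+(\fb\oplus\fb^-)=\fd$. So their intersection is smooth.

For connectedness we shorten the argument of \cite{EL2}. Let $N^-$ be the unipotent radical of $B^-$. Since $BN^-$ is the big cell of $G$, the map $G_\Delta\times(B\times N^-)\to D$ given by $(g,k)\mapsto g^{-1}k$ is an open embedding. The preimage $\Omega$ of $R_\fl$ is thus isomorphic to a non-empty open subset of the connected group $R_\fl$, and it is irreducible. As $B\times B^-=H_\Delta(B\times N^-)$, the intersection $\cO\cap\cO'$ is the image of $H_\Delta\times\Omega$ under $(h,g,k)\mapsto hg\cdot\fl$. Hence it is connected.

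Now compare conormal spaces in $D\cdot\fl$ at $\fl$. By \eqref{eq_sharp}, the conormal space of the leaf is
\[
\cK=\{a+b\in\fr^\perp: a\in\fg_\Delta\cap\fr,\ b\in\gst\}.
\]
Since $(\fb\oplus\fb^-)^\perp=\fu$, the conormal space of $\cO\cap\cO'$ is
\[
\cN=(\fr^\perp\cap\fg_\Delta)+(\fr^\perp\cap\fu).
\]
We claim that
\begin{equation}\label{eq_key}
\cN=\{a+b\in\cK:b\in\fu\}=\cK\cap\fh_\Delta^\perp.
\end{equation}
The second equality holds because $\fg_\Delta\perp\fh_\Delta$ and $\gst\cap\fh_\Delta^\perp=\fu$. In the first, the inclusion $\subset$ is clear. Conversely, if $a+b\in\cK$ and $b\in\fu$, then $b$ is a nilpotent element of $\fr$. By \eqref{eq_nilp} we get $b\in\fr^\perp$, and then $a\in\fr^\perp$ as well.

Equation \eqref{eq_key} says that the tangent spaces of the leaf and of $H_\Delta\cdot\fl$ together span the tangent space of $\cO\cap\cO'$. As this holds at every point, the union of the $H_\Delta$-translates of any leaf is open in $\cO\cap\cO'$. These unions partition a connected space, so there is only one.
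\end{proof}

The proof did not use \eqref{eq_star}, so the theorem holds for every form $\ll\,,\gg$.

\subsection{The rank of $\Pi_0$}

Suppose that $\cO$ and $\cO'$ lie in the orbit of $\fl_0=\fl_{S,T,d,V}$. Then
\begin{equation}\label{eq_OO}
\cO=G_\Delta\cdot\Ad_{(m,\dv)}\fl_0,\qquad\cO'=(B\times B^-)\cdot\Ad_{(\dw,\dv_1)}\fl_0
\end{equation}
for some $v,v_1\in W^T$, $m\in M_{S(v,d)}$ and $w\in W$. For $\cO$ this is Theorem \ref{thm_diag}. For $\cO'$ we use the Bruhat decomposition twice (compare \cite{Sp}). First, $\cO'$ contains a point $[g,\dv_1]$ with $v_1\in W^T$. Since $\dv_1(B^-\cap M_T)\dv_1^{-1}\subset B^-$, we may multiply $g$ on the right by any element of the Borel subgroup $(B^-\cap M_S)N_S$ without leaving $\cO'$. We may also multiply it on the left by any element of $B$, so we can take $g=\dw$.

As in \cite{EL2}, set
\[
X=\{(y,v^{-1}y):y\in\fz_{S(v,d)},\ \gamma_d\chi_S(y)=\chi_T(v^{-1}y)\}+V_S\ \subset\ \fh\oplus\fh.
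\]

\begin{lem}\label{lem_X}
$X$ is a Lagrangian subspace of $\fh\oplus\fh$.
\end{lem}

\begin{proof}
The space $E=\{(y,v^{-1}y):y\in\fh\}$ is Lagrangian and $V_S$ is isotropic, so $(E\cap V_S^\perp)+V_S$ is Lagrangian. We show that it equals $X$.

The condition $(y,v^{-1}y)\perp V_S$ says that $\alpha(y)=(vd\alpha)(y)$ for all $\alpha\in S$. Equivalently, $\gamma_d\chi_S(y)=\chi_T(v^{-1}y)$. Suppose that it holds, put $I=S(v,d)$, and write $y=y_0+y_1$ with $y_0\in\fz_I$ and $y_1\in\fh_I$. Then $\alpha(y_1)=(vd\alpha)(y_1)$ for $\alpha\in I$. So the isometry $v\gamma_d$ of $\fh_I$ fixes $y_1$, and $(y_1,v^{-1}y_1)=(y_1,\gamma_dy_1)\in V_S$. Modulo $V_S$, we may therefore replace $y$ by $y_0$.
\end{proof}

\begin{thm}\label{thm_rank}
For $\cO$ and $\cO'$ as in \eqref{eq_OO}, the rank of $\Pi_0$ at every point of $\cO\cap\cO'$ is
\[
\dim(\cO\cap\cO')-\dim\bigl(\fh_{-\Delta}\cap(w,v_1)X\bigr).
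\]
\end{thm}

\begin{proof}
Let $\fl\in\cO\cap\cO'$. Consider the Drinfeld subalgebra $\cT(\fl)=\fr^\perp+(\fg_\Delta\cap\fr)$ of \cite{EL1, LY2}. It is isotropic and depends $G_\Delta$-equivariantly on $\fl$. Let $\pr:\fb\oplus\fb^-\to\fh\oplus\fh$ be the projection along $\fu$.

The corank of $\Pi_0$ in $\cO\cap\cO'$ at $\fl$ is $\dim\cK/\cN$. By \eqref{eq_key}, $\cN$ is the kernel of the map $a+b\mapsto\pr(b)$ on $\cK$. The elements $b$ that occur form $\gst\cap\cT(\fl)$. So the corank is the dimension of
\begin{equation}\label{eq_corank}
\fh_{-\Delta}\cap\pr\bigl(\cT(\fl)\cap(\fb\oplus\fb^-)\bigr).
\end{equation}

Let $\fr_0$ be the Lie algebra of $R=R_{S,T,d}$, and put $\fl_1=X+\fr_0^\perp$. By Lemma \ref{lem_X}, $\fl_1=\fl_{S,T,d,V_1}$ with $V_1=X\cap(\fz_S\oplus\fz_T)$. In particular, $\fl_1$ is Lagrangian and is fixed by $R$.

Each pair $(y,v^{-1}y)$ in the definition of $X$ lies in $\fr_0$, and $\Ad_{(m,\dv)}$ sends it to $(y,y)\in\fg_\Delta$, since $m$ centralizes $\fz_{S(v,d)}$. Hence $\Ad_{(m,\dv)}\fl_1\subset\cT(\Ad_{(m,\dv)}\fl_0)$. Equality holds because the left side is Lagrangian and the right side is isotropic. By $G_\Delta$-equivariance, and because $R$ fixes $\fl_1$, we conclude that
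\[
\cT(\Ad_k\fl_0)=\Ad_k\fl_1\qquad\text{whenever }k\in D\text{ and }\Ad_k\fl_0\in\cO.
\]

Write $\fl=\Ad_k\fl_0$ with $k\in(B\times B^-)(\dw,\dv_1)$. Since $\pr$ is $(B\times B^-)$-invariant,
\[
\pr\bigl(\cT(\fl)\cap(\fb\oplus\fb^-)\bigr)=\pr\bigl(\Ad_{(\dw,\dv_1)}\fl_1\cap(\fb\oplus\fb^-)\bigr).
\]
The right side is isotropic and contains the Lagrangian subspace $(w,v_1)X$ of $\fh\oplus\fh$, so it equals that subspace. Substituting into \eqref{eq_corank} completes the proof.
\end{proof}

\end{document}
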